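\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal regret of perturbed leaders in online principal component analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A perturbed leader for online PCA adds a random matrix to the sum of the past instances and predicts with the $k$ leading eigenvectors. We determine the smallest regret of such a rule over $T$ rounds in dimension $n\ge4k$, among all data-independent noise distributions. For dense instances it is of exact order $\min\{kT,k^{3/4}n^{1/4}\sqrt T\}$ and is attained by Hermitian Gaussian noise. Hence no perturbation reaches the minimax regret when $k\ll n$. For rank-one instances it is $\min\{T,\sqrt{kT}+(knT)^{1/3}\}$ up to logarithmic factors and is attained by a sum of real Wishart matrices with dyadic ranks. This answers a question of Kot{\l}owski and Warmuth and disproves their conjecture that their bounds for Gaussian noise are optimal among rotation invariant perturbations. The proofs localize a non-centered process on the Grassmann manifold by means of its deterministic part. Consequences for randomized smoothing of eigenvalue functions are given.
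\end{abstract}

\section{Introduction}
In prediction with $n$ experts, one may add independent noise to the cumulative gains and follow the best coordinate. For suitable noise the regret after $T$ rounds is $O(\sqrt{T\log n})$, which is optimal \citep{KV}. Online principal component analysis is the matrix version of this problem \citep{WK}. In round $t$ the learner draws a projection $\Pi_t$ of rank $k$ and gains $\ip{\Pi_t}{G_t}=\tr(\Pi_tG_t)$. The real symmetric $n\times n$ instances $G_1,\dots,G_T$ are fixed in advance and revealed one at a time. They are called \emph{dense} if $0\preceq G_t\preceq I$, and \emph{rank-one} if $G_t=x_tx_t^\top$ with $|x_t|\le1$. Write $S_t=G_1+\dots+G_t$, and let $\Phi(S)$ be the sum of the $k$ largest eigenvalues of $S$. The regret is
\[
\Phi(S_T)-\sum_{t=1}^T\E\ip{\Pi_t}{G_t}.
\]
For large $T$, its minimax order is $k\sqrt{T\log(n/k)}$ in the dense case and $\sqrt{kT}$ in the rank-one case \citep{NKW}. The classical optimal algorithms diagonalize a matrix in every round. A \emph{perturbed leader} needs only $k$ eigenvectors. It predicts with
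\begin{equation}\label{eq:ftpl}
\Pi_t\in\underset{\Pi}{\mathrm{Argmax}}\ \ip{\Pi}{S_{t-1}+W_t},
\end{equation}
where $\Pi$ ranges over the projections of rank $k$, and ties are broken by any measurable function of $(t,S_{t-1},W_t)$. The law of $W_t$ may depend on $t,n,k,T$, but not on the instances.

We admit complex Hermitian as well as real symmetric $W_t$. Since the instances are real, only $\operatorname{Re}\Pi_t$ enters the gain. This matrix has trace $k$, rank at most $2k$ and spectrum in $[0,1]$, so it is a mixture of real projections of rank $k$. Thus the learner can always predict with a real subspace.

\citet{HKW} asked for optimal regret without diagonalization, and \eqref{eq:ftpl} is the natural candidate. With noise from the Gaussian orthogonal ensemble (GOE), \citet{KW} obtained
\begin{equation}\label{eq:kw}
2k\sqrt{nT}\quad\text{(dense)},\qquad 2n^{1/4}\sqrt{kT}\quad\text{(rank-one)}.
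\end{equation}
They raised two questions.
\begin{itemize}
\item[(A)] Is there a perturbation for which \eqref{eq:ftpl} comes close to the minimax regret?
\item[(B)] Are the bounds \eqref{eq:kw} the best possible with rotation invariant noise?
\end{itemize}
They call (A) the key question and conjecture that the answer to (B) is yes.

For $k=1$, the dense bound $O(\sqrt{nT})$ is also due to \citet{GHM}. Up to logarithms, the rank-one bound was found earlier by \citet{DTTZ}. The preprint of \citet{ALT} announces the dense bound $O(k(n\log n)^{1/4}\sqrt T)$ for GOE noise. Its argument asserts without proof that certain mixed derivatives are negative, and to our knowledge it has been withdrawn. For $k=1$, \citet{AL} and \citet{CDST} obtain nearly optimal regret without diagonalization by sketching a regularized leader. Their algorithms are not of the form \eqref{eq:ftpl} and do not bear on (A) or (B). Apart from the minimax bounds, we know of no earlier lower bound that covers all perturbations.

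Throughout, $n\ge4k$, and the constants implied by $\lesssim$ and $\gtrsim$ are absolute. The results are as follows.

\begin{theorem}[Dense instances]\label{thm:dense}
(i) Every perturbed leader has, on some sequence of dense instances, regret
\[
\gtrsim\ \min\big\{kT,\ k^{3/4}n^{1/4}\sqrt T\big\}.
\]
(ii) With suitably scaled noise from the Gaussian unitary ensemble (GUE), the regret on every such sequence is at most $\min\{kT,\,2\sqrt2\,k^{3/4}n^{1/4}\sqrt T\}$.
\end{theorem}

\begin{theorem}[Rank-one instances]\label{thm:one}
Let $r_*=\min\{T,\ \sqrt{kT}+(knT)^{1/3}\}$.

(i) Every perturbed leader has regret $\gtrsim r_*$ on some sequence of rank-one instances.

(ii) There is a real symmetric, orthogonally invariant perturbation whose regret on every such sequence is $\lesssim r_*\log^{3/2}(nT)$.
\end{theorem}

For dense instances the answer to (A) is therefore negative: up to a logarithm, perturbing costs a factor $(n/k)^{1/4}$. For rank-one instances and $T\ge n$ it costs a factor $1+(n^2/kT)^{1/6}$, again up to logarithms. Here the answer to (A) turns positive at $T\approx n^2/k$. Theorem \ref{thm:one}~(ii) disproves the conjecture in (B), already for $k=1$.

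The starting point of the proofs is an idea of \citet{Rohde}, who bounded the expected supremum of a non-centered process indexed by the Grassmann manifold. In her analysis the deterministic part of the process, the \emph{compensation term}, confines the maximizer to a slice of the manifold. Only the entropy of that slice has to be paid for. We use this principle in both directions.
\begin{itemize}
\item In the lower bounds it applies to arbitrary noise. Small regret forces the perturbed leader into a thin slice. On that slice the noise fluctuates too little to stabilize the leader.
\item In Theorem \ref{thm:one}~(ii) it tells us how to design the noise. The eigenvectors competing for the $k$th position lie in a slice with a certain effective dimension. We use one layer of noise for each dyadic value of that dimension.
\end{itemize}

Section \ref{sec:pre} collects notation and facts about rank-one updates. Theorem \ref{thm:dense}~(ii) is proved in Section \ref{sec:gue}. Section \ref{sec:multi} introduces the multiscale perturbation, and Section \ref{sec:lower} contains both lower bounds. Consequences for smoothing are drawn in Section \ref{sec:cons}. The analysis of the multiscale perturbation is postponed to Section \ref{sec:proof}.

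\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Eigenvalues are listed in decreasing order. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The letters $c,C$ denote positive absolute constants. We use Ky Fan's formula $\Phi(S)=\max_\Pi\ip{\Pi}{S}$, which shows that $\Phi$ is convex, monotone and subadditive. We also use the inequality of \citet{And}: shifting a centered Gaussian vector, or increasing its covariance, does not increase the probability of a centered ball.

\subsection{A basic identity for the regret}
Suppose that the same integrable matrix $W$ is used in all rounds, and put $f(S)=\E\Phi(S+W)$. By telescoping, the regret equals
\begin{equation}\label{eq:regret}
\Phi(S_T)-f(S_T)+f(0)+\sum_{t=1}^T\E\,\delta_t,\qquad
\delta_t=\Phi(S_t+W)-\Phi(S_{t-1}+W)-\ip{\Pi_t}{G_t}.
\end{equation}
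If $f$ is differentiable, then $\E\delta_t=f(S_t)-f(S_{t-1})-\ip{\nabla f(S_{t-1})}{G_t}$. This is the smoothing view of perturbed leaders taken by \citet{ALST}.

\subsection{Rank-one updates}\label{sec:rankone}
Let $Y$ be Hermitian and $e$ a unit vector. Let $Y'$ be the compression of $Y$ to $e^\perp$, with eigenvalues $\mu_b$ and eigenvectors $v_b$. Set $y_b=v_b^*Ye$, and $\mu_b=\infty$ for $b\le0$. Assume that the $\mu_b$ are distinct and all $y_b\ne0$. This holds almost surely whenever $Y$ has a density.

The eigenvalues $\lambda_a=\lambda_a(\eps)$ of $Y+\eps ee^*$ satisfy $\mu_a<\lambda_a<\mu_{a-1}$. With $u_a$ the corresponding eigenvectors, put $\nu_a=|u_a^*e|^2$. Schur's formula and first order perturbation theory give
\begin{gather}
\sum_a\frac{\nu_a}{z-\lambda_a}=\frac1{s(z)-\eps},\qquad s(z)=z-e^*Ye-\sum_b\frac{|y_b|^2}{z-\mu_b},\label{eq:schur}\\
\lambda_a'=\nu_a,\qquad \nu_a'=2\sum_{b\ne a}\frac{\nu_a\nu_b}{\lambda_a-\lambda_b},\qquad\sum_a\nu_a=1.\label{eq:deriv}
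\end{gather}
In particular $\frac{d}{d\eps}\Phi(Y+\eps ee^*)=q:=\sum_{a\le k}\nu_a$. Given a width $w>0$, let
\[
\varphi_1(z)=\min\{1,(z-\mu_k)_+/w\},\qquad\varphi_2(z)=\mathbf 1\{z>\mu_k\}-\varphi_1(z).
\]
Then $q=q_1+q_2$ with $q_i=\sum_a\nu_a\varphi_i(\lambda_a)$. The first part is controlled deterministically, the second through the law of $s(z)$. Write $|y|_d^2=\sum|y_b|^2\,\mathbf 1\{\mu_k\le\mu_b\le\mu_k+d\}$.

\begin{lemma}\label{lem:update}
(i) Let $d_a=\max\{w,\lambda_a-\mu_k\}$. For all but finitely many $\eps$,
\[
0\le q_1'\le\frac{2q}w\qquad\text{and}\qquad q_1'\le4\sum_{a\le k}\nu_a\min\Big\{\frac1{d_a},\frac1{|y|_{d_a}}\Big\}.
\]
(ii) Let $Y$ be random, and let $Y'$ and $w$ be measurable with respect to a $\sigma$-field $\FF$. Suppose that, given $\FF$, the variables $s(z)$ have continuous, uniformly bounded densities $p_z$ for almost every $z\in[\mu_k,\mu_k+w]$. Let $\chi$ be a bounded $\FF$-measurable function that vanishes outside this interval and is continuous off the $\mu_b$. Then, for every $\eps$,
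\[
\E\Big[\sum_a\nu_a\chi(\lambda_a)\,\Big|\,\FF\Big]=\int\chi(z)p_z(\eps)\,dz.
\]
\end{lemma}

\begin{proof}
(i) By \eqref{eq:deriv}, $q_1'=\sum_{a,b}\nu_a\nu_b\,\varphi_1[\lambda_a,\lambda_b]$, where $\varphi_1[\cdot,\cdot]$ is the divided difference. It lies in $[0,1/w]$ and vanishes if $a,b>k$. This gives the first claim.

Let $a\le k$, $b\ge a$ and $\omega=\mu_k+id_a$. If $\lambda_b<\mu_k$, then $\varphi_1[\lambda_a,\lambda_b]\le1/(d_a+\mu_k-\lambda_b)$. If $\lambda_b>\mu_k$, then $\varphi_1[\lambda_a,\lambda_b]\le1/d_a$, because $\varphi_1$ is concave on $[\mu_k,\infty)$. In both cases $\varphi_1[\lambda_a,\lambda_b]\le\sqrt2/|\omega-\lambda_b|$. Taking imaginary parts in \eqref{eq:schur} yields
\[
\sum_b\frac{\nu_b}{|\omega-\lambda_b|^2}\le\frac1{d_a\operatorname{Im}s(\omega)},\qquad
\operatorname{Im}s(\omega)\ge\max\Big\{d_a,\frac{|y|_{d_a}^2}{2d_a}\Big\}.
\]
The second claim follows from the Cauchy--Schwarz inequality in the sum over $b$.

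(ii) The substitution $z=\lambda_a(\eps)$, that is $\eps=s(z)$, gives
\[
\int_{\eps_1}^{\eps_2}\sum_a\nu_a\chi(\lambda_a)\,d\eps=\int\chi(z)\mathbf 1\{\eps_1<s(z)<\eps_2\}\,dz.
\]
Taking conditional expectations proves the identity for almost every $\eps$. Both sides are continuous in $\eps$ by dominated convergence.
\end{proof}

\section{Dense instances -- a dimension-free Hessian bound for Gaussian noise}\label{sec:gue}
Let $H$ be a GUE matrix, with density proportional to $\exp(-\tr H^2/2)$. The function $f(S)=\E\Phi(S+H)$ is smooth, convex and unitarily invariant.

\begin{proposition}\label{prop:hess}
For all Hermitian $S$ and $G$,\quad $\nabla^2f(S)[G,G]\le8\sqrt k\,\|G\|^2$.
\end{proposition}

We first treat rank-one directions, and then show that they control all others.

\begin{lemma}\label{lem:rankone}
For every $S$ there is a matrix $A\succeq0$ with $\tr A\le4\sqrt k$ such that $\nabla^2f(S)[ee^*,ee^*]\le e^*Ae$ for all unit vectors $e$.
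\end{lemma}

\begin{proof}
Apply Section \ref{sec:rankone} with $Y=S+H$, $w=\sqrt k$ and $\FF=\sigma(Y')$. Given $\FF$, the variables $e^*Ye,y_1,\dots,y_{n-1}$ are independent Gaussians of variance one, and the $y_b$ are complex. So $p_z$ and $p_z'$ are uniformly bounded.

The density of $|y_a|^2$ is $\pi(t)=e^{-t-\kappa^2}I_0(2\kappa\sqrt t)\mathbf 1\{t>0\}$, where $\kappa=|\E[y_a|\FF]|$ and $I_0$ is the modified Bessel function. Hence $e^t\pi(t)$ is nondecreasing on $\R$. Let $\mu_a<z<\mu_{a-1}$ and $d=z-\mu_a$. Then $s(z)=s_0-|y_a|^2/d$ with $s_0$ conditionally independent of $y_a$, so
\[
p_z(\eps)=d\,\E\big[\pi(d(s_0-\eps))\,\big|\,\FF\big].
\]
Therefore $e^{-d\eps}p_z(\eps)$ is nonincreasing, which means $p_z'\le(z-\mu_a)p_z$. Both parts of Lemma \ref{lem:update} now give, at $\eps=0$,
\[
\nabla^2f(S)[ee^*,ee^*]=\frac d{d\eps}\E q\le\E\sum_{a\le k}\nu_a\Big(\frac2w+(\lambda_a-\mu_a)\mathbf 1\{\lambda_a\le\mu_k+w\}\Big).
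\]
By interlacing, the bracket is at most $2/w+c_a$, where
\[
c_k=w,\qquad c_a=(\lambda_a-\lambda_{a+1})\mathbf 1\{\lambda_a\le\lambda_k+w\}\quad(a<k).
\]
These numbers do not depend on $e$, and their sum is at most $2w$. Take $A=\E\sum_{a\le k}(2/w+c_a)u_au_a^*$.
\end{proof}

The next property is the analogue for the GUE of the one asserted by \citet{ALT} for the GOE. We derive it from a last passage representation and the lattice argument of \citet{Top}.

\begin{lemma}\label{lem:submod}
The function $F(x)=f(\operatorname{diag}x)$ on $\R^n$ satisfies $\partial_i\partial_jF\le0$ for $i\ne j$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_n$ be independent standard Brownian motions on $[0,1]$. A configuration $\pi$ consists of $k$ nondecreasing c\`adl\`ag paths $\pi_1<\dots<\pi_k$ from $[0,1]$ to $\{1,\dots,n\}$. Its weight is $\sum_a\int_0^1dX_{\pi_a(t)}(t)$. Let $\Lambda(X)$ be the supremum of the weights.

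Theorem 1 of \citet{BH}, which extends a result of \citet{Bar}, identifies the joint law of the partial eigenvalue sums of all leading principal minors of $H$ with that of the corresponding last passage values. The traces of the minors are among these sums. In particular,
\[
\big(\Phi(H),H_{11},\dots,H_{nn}\big)\overset{d}{=}\big(\Lambda(X),X_1(1),\dots,X_n(1)\big).
\]
Tilting both sides exponentially in the last $n$ coordinates gives $F(x)=\E\Lambda_x$, where $\Lambda_x$ is the last passage value for the processes $X_i(t)+x_it$.

The pathwise minimum $\pi\wedge\pi'$ and maximum $\pi\vee\pi'$ of two configurations are configurations. Their weights add up to the sum of the weights of $\pi$ and $\pi'$. Moreover, $\pi\wedge\pi'$ spends at least as much time at level $1$ as $\pi$ does, and $\pi\vee\pi'$ spends at least as much time at level $n$. Let $s,t\ge0$. Choose $\pi$ nearly optimal for the drift $x+se_1+te_n$ and $\pi'$ nearly optimal for $x$. Then
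\[
\Lambda_{x+se_1+te_n}+\Lambda_x\le\Lambda_{x+se_1}+\Lambda_{x+te_n}.
\]
Hence $\partial_1\partial_nF\le0$. Since $F$ is symmetric, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hess}]
We may take $S$ diagonal. Write $\mathcal H[G]=\nabla^2f(S)[G,G]$. This nonnegative quadratic form is invariant under conjugation by diagonal sign matrices. Averaging over the signs gives
\[
\mathcal H[G]=\mathcal H[\operatorname{diag}G]+\sum_{i<j}\mathcal H[G^{ij}],\qquad G^{ij}=G_{ij}e_ie_j^*+G_{ji}e_je_i^*.
\]
We have $G^{ij}=|G_{ij}|(uu^*-vv^*)$ for an orthonormal basis $u,v$ of $\operatorname{span}(e_i,e_j)$. Lemma \ref{lem:rankone} thus yields $\mathcal H[G^{ij}]\le2|G_{ij}|^2(A_{ii}+A_{jj})$.

The rows of $\nabla^2F$ sum to zero, because $f(S+cI)=f(S)+kc$. By Lemma \ref{lem:submod},
\[
\mathcal H[\operatorname{diag}G]=\sum_{i<j}|\partial_i\partial_jF|(G_{ii}-G_{jj})^2\le2\sum_i\partial_i^2F\;G_{ii}^2\le2\sum_iA_{ii}G_{ii}^2.
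\]
Altogether $\mathcal H[G]\le2\sum_iA_{ii}\sum_j|G_{ij}|^2\le2\tr A\,\|G\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}~(ii)]
The bound $kT$ is trivial. Take $W=\sigma H$, which divides the Hessian bound by $\sigma$. Replacing $G_t$ by $G_t-I/2$ does not change the Hessian form, so $\E\delta_t\le\sqrt k/\sigma$. By Jensen's inequality $\E\Phi(S_T+W)\ge\Phi(S_T)$. The Sudakov--Fernique inequality gives the standard bound $\E\lambda_1(H)\le2\sqrt n$. Hence \eqref{eq:regret} is at most $2k\sigma\sqrt n+T\sqrt k/\sigma$. Choose $\sigma=\sqrt{T/2}\,(kn)^{-1/4}$.
\end{proof}

\section{Rank-one instances -- a multiscale perturbation}\label{sec:multi}
Let $L=\log(nT)$, and let $C_0$ be a sufficiently large absolute constant. Denote by $\MM$ the set of powers of two in $[C_0L,\,2C_0(n+L)]$, so that $|\MM|\lesssim L$. For $m\in\MM$, let $\Gamma_m$ be independent $n\times m$ matrices with independent real standard Gaussian entries. For $B\ge1$ define
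\begin{equation}\label{eq:noise}
W=-\sum_{m\in\MM}\frac Bm\,\Gamma_m\Gamma_m^\top.
\end{equation}

\begin{theorem}\label{thm:multi}
On rank-one instances, the perturbed leader with noise \eqref{eq:noise} has regret
\[
\lesssim\ L\,kB+L\,\frac TB+L^{3/2}\sqrt{\frac{nT}B}.
\]
\end{theorem}

For $T\ge k$, the choice $B=\sqrt{T/k}+(nT/k^2)^{1/3}$ gives Theorem \ref{thm:one}~(ii). For $T<k$, the trivial bound $T$ suffices.

The idea behind \eqref{eq:noise} is the following. Because of the negative sign, each layer adds only $kB$ to the first terms of \eqref{eq:regret}, whatever its rank. Suppose that about $\rho$ eigenvalues lie above the $k$th one or within distance $B$ below it. The leader can avoid a layer of rank $m\ll\rho$ by moving orthogonally to its range. It cannot avoid a layer of rank $m\gg\rho$, and that layer produces fluctuations of size $B/\sqrt m$. So the effective noise level is $B/\sqrt\rho$. Finally, rank-one instances can raise the leading eigenvalues only slowly while keeping $\rho$ large. These three steps are carried out in Section \ref{sec:proof}.

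\section{Lower bounds}\label{sec:lower}
Fix a perturbed leader and one of the two classes of instances, and let $R$ be the worst-case regret. We begin with two elementary bounds.

In the dense case, let $G_1$ be a uniformly random projection of rank $k$ and let all other instances vanish. This gives $R\ge k-k^2/n\ge3k/4$.

In the rank-one case, draw the $x_t$ independently and uniformly from $e_1,\dots,e_{2k}$, and let $N_i$ count the draws of $e_i$. The expected gain is at most $T/2$, while $\Phi(S_T)\ge T/2+\frac12\sum_{i\le k}|N_i-N_{i+k}|$. Each difference has second moment $v=T/k$ and fourth moment at most $v+3v^2$. By H\"older's inequality its absolute mean is at least $\frac12\min\{v,\sqrt v\}$. Hence
\begin{equation}\label{eq:base}
R\ge\tfrac14\min\{T,\sqrt{kT}\}.
\end{equation}
These bounds settle the dense case for $T<4$ and the rank-one case for $T<24k$. In the remaining cases
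\[
\bar R:=4R\ge k,\qquad N:=\lfloor T/4\rfloor\ge1.
\]

\subsection{Reduction to stationary invariant noise}
Call a sequence $G_1,\dots,G_N$ \emph{aligned} if $\Phi(S_j)+\Phi(S_N-S_j)\le\Phi(S_N)+k$ for all $j$. Let $U$ be Haar distributed on $O(n)$, independently of the noise.

\begin{lemma}\label{lem:reduce}
There are a random Hermitian matrix $W$ and a map $g$ with the following properties. For real symmetric $S,S'$ put
\begin{gather*}
f(S)=\E\big[\Phi(USU^\top+W)-\Phi(W)\big],\qquad\Psi(S)=\Phi(S)-f(S),\\
D(S',S)=f(S')-f(S)-\ip{g(S)}{S'-S}.
\end{gather*}
Then $D\ge0$, $0\preceq g\preceq I$, $\tr g=k$, and $g(VSV^\top)=Vg(S)V^\top$ for $V\in O(n)$. For every aligned sequence of instances from the given class,
\begin{equation}\label{eq:budget}
\Psi(S_N)+\sum_{j=1}^ND(S_j,S_{j-1})\le\bar R.
\end{equation}
\end{lemma}

\begin{proof}
Define $f_t$ like $f$, with $W_t$ in place of $W$. Let $g_t(S)=\E[U^\top(\operatorname{Re}\Pi_t)U]$, where $\Pi_t$ is the prediction in round $t$ when the past instances sum to $USU^\top$. Then $g_t$ is equivariant, and it is a subgradient of $f_t$. By subadditivity,
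\begin{equation}\label{eq:subadd}
f_t(S')-f_t(S)\le\Phi(S'-S),\qquad f_t(0)=0.
\end{equation}
Let $M=3N$, and let $\tau$ be uniform on $\{0,\dots,M-1\}$. Put $G_j=0$ for $j\notin[1,N]$, extend $S_j$ accordingly, and present $UG_{t-\tau}U^\top$ in round $t$. The mean regret, which is at most $R$, equals
\[
\frac1M\sum_{t=1}^{N+M-1}\Big[\Phi(S_t)-\Phi(S_{t-M})-\sum_{j=t-M+1}^t\ip{g_t(S_{j-1})}{G_j}\Big].
\]
The inner sum is at most $f_t(S_t)-f_t(S_{t-M})\le\Phi(S_t-S_{t-M})$. So the bracket is nonnegative for $t\le M$. For the $N-1$ values $t>M$ it is at least $-k$, by alignment. For $N\le t\le M$ it equals the left side of \eqref{eq:budget} formed with $f_t$ and $g_t$.

Let $g$ be the average of the $g_t$ over $N\le t\le M$, and let $W$ have the corresponding mixture law. The left side of \eqref{eq:budget} is then at most $\frac32(R+k/3)\le\bar R$.
\end{proof}

By \eqref{eq:subadd}, $\Psi\ge0$, and
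\begin{equation}\label{eq:mono}
\Psi(S)\le\Psi(S+S')\quad\text{whenever}\quad\Phi(S+S')=\Phi(S)+\Phi(S').
\end{equation}

\subsection{Localization on the Grassmann manifold}
Let $e_1,\dots,e_{2k},e_1',\dots,e_{2k}'$ be distinct coordinate vectors. Let $P_+$ and $P_-$ project onto the spans of the $e_i$ and of the $e_i'$, and put $P=P_++P_-$. The next result holds for every law of $W$. It says that a very small advantage $\ell$ of $P_+$ over $P_-$ already decides the prediction.

\begin{proposition}\label{prop:local}
There is an absolute constant $C_1$ such that the following holds. Suppose that
\[
\Psi(\theta P+\ell P_+)\le\bar R,\qquad\theta\ge C_1\bar R/k,\qquad C_1\Big(1+\sqrt{\theta\bar R/n}\Big)\le\ell\le\theta.
\]
Then $\ip{g(S)}{P_+}\ge0.9k$ for all $S=\theta P+\ell P_++E+cI$ with $0\preceq E\preceq P$ and $c\in\R$.
\end{proposition}

\begin{proof}
Put $\Psi_0=\Psi(\theta P)$ and $\Psi_1=\Psi(\theta P+\ell P_+)$, so that $\Psi_0\le\Psi_1\le\bar R$ by \eqref{eq:mono}. Every symmetric matrix commutes with a reflection, so we may take $U$ Haar on $SO(n)$ when computing $f$. Let $\mathcal Q$ be the Grassmannian of real projections $Q\preceq P$ of rank $2k$. For fixed $W$ define
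\[
\psi_Q(U)=\min_\Pi\Big\{\Phi(W)-\ip\Pi W+\big\|\big(\theta(I-P)+\ell(I-Q)\big)^{1/2}U^\top\Pi\big\|_F^2\Big\}.
\]
Define $\psi_0$ in the same way with $\ell=0$. The squared norm is the compensation term. Ky Fan's formula gives $\E\psi_Q=\Psi_1$ and $\E\psi_0=\Psi_0$.

Since $\Phi(W)-\ip\Pi W\ge0$, the function $\sqrt{\psi_Q}$ is a minimum of functions that are $\sqrt{2\theta}$-Lipschitz in $U$ for the Frobenius norm. Its law does not depend on $Q$. A $1$-Lipschitz function on $SO(n)$ deviates from its mean by more than $t$ with probability at most $2e^{-cnt^2}$ \citep[Theorem 5.17]{Mec}. Put $\eta=1/40$. The set $\mathcal Q$ has an $\eta$-net $\mathcal N$ in operator norm with $\log|\mathcal N|\le Ck^2$ \citep{Sza}. A union bound, applied conditionally on $W$, gives
\begin{equation}\label{eq:net}
\Big\|\max_{Q\in\mathcal N}\big|\sqrt{\psi_Q}-\sqrt{\psi_{P_+}}\big|\Big\|_2\le Ck\sqrt{\theta/n}.
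\end{equation}

Let $\Pi$ attain the minimum in $\psi_0$, and put $X=U^\top(\operatorname{Re}\Pi)U$. The compensation term confines $X$ to the slice $\ip X{I-P}\le\psi_0/\theta$. Since $PXP$ has rank at most $2k$, some $Q_0\in\mathcal Q$ satisfies $\ip X{Q_0}=\ip XP$. Choose $Q\in\mathcal N$ within $\eta$ of $Q_0$. Then $\ip X{I-Q}\le\psi_0/\theta+\eta k$. Using $\Pi$ as a competitor in $\psi_Q$, we obtain
\[
\min_{Q\in\mathcal N}\psi_Q\le(1+\ell/\theta)\psi_0+\eta k\ell.
\]
Together with \eqref{eq:net}, this gives
\[
\sqrt{\Psi_1}\le\sqrt{(1+\ell/\theta)\Psi_0+\eta k\ell}+Ck\sqrt{\theta/n}.
\]
For nonnegative numbers, $a\le b+c$ implies $a^2\le b^2+2ac$. Hence, if $C_1$ is large enough,
\[
\Psi_1-\Psi_0\le\frac{\ell\bar R}\theta+\eta k\ell+2Ck\sqrt{\theta\bar R/n}\le3\eta k\ell.
\]
Equivalently, $f(\theta P+\ell P_+)-f(\theta P)\ge(1-3\eta)k\ell$. The function $f$ is monotone, and $g(S)$ is also a subgradient of $f$ at $S-cI$. Therefore $\ip{g(S)}{\ell P_++E}\ge(1-3\eta)k\ell$. Finally, $\ip{g(S)}E\le k\le\eta k\ell$.
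\end{proof}

\subsection{Two sequences of instances}
The function $f$ is orthogonally invariant, so for every $V\in O(n)$
\begin{equation}\label{eq:rotate}
D(S',S)\ge\ip{g(S)}{VS'V^\top-S'}.
\end{equation}
Suppose that $S$ is diagonal. Then $g(S)$ is diagonal by equivariance. Denote its entries at $e_i$ and $e_i'$ by $g_i$ and $g_i'$.

Suppose also that the entries of $S$ at $e_i$ and $e_i'$ differ by $\ell\ge1$, the first being larger, and that we add $\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ in this plane. Diagonalizing the resulting $2\times2$ block raises its first diagonal entry, and lowers its second, by
\[
\tfrac12\big(\sqrt{\ell^2+1}-\ell\big)\ge\frac1{5\ell}.
\]
With this choice of $V$, each such plane with $g_i\ge g_i'$ contributes at least $(g_i-g_i')/(5\ell)$ to the right side of \eqref{eq:rotate}.

Both sequences below end at a matrix $S_N=\theta_*P+\ell P_++c_*I$ and are padded with zeros. Each partial sum satisfies $\underline S\preceq S_j\preceq\underline S+I$ for some $\underline S=\theta'P+\ell'P_++c'I$ whose coefficients are nonnegative and at most those of $S_N$. Thus the sequences are aligned. By \eqref{eq:budget} and \eqref{eq:mono}, $\Psi(\theta P+\ell P_+)\le\bar R$ for all $0\le\theta\le\theta_*$.

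\begin{proof}[Proof of Theorem \ref{thm:dense}~(i)]
Let $\theta=\lceil C_2\bar R/k\rceil$ and $\ell=\lceil C_1(1+\sqrt{\theta\bar R/n})\rceil$. Since $\bar R\ge k$, a large absolute constant $C_2\ge C_1$ ensures $\ell\le\theta$. If $4\theta>N$, then $\bar R\gtrsim kT$ and we are done.

Otherwise let $J=\sum_i(e_ie_i'^\top+e_i'e_i^\top)$. Present $P_+$ for $\ell$ rounds and $P$ for $\theta$ rounds. Then present the pair $\frac12(I+J)$, $\frac12(I-J)$ a total of $\lfloor N/4\rfloor$ times. Before each pair the partial sum is $\theta P+\ell P_++cI$. By equivariance, neither $g_i$ nor $g_i'$ depends on $i$, and Proposition \ref{prop:local} gives $\sum_i(g_i-g_i')\ge0.8k$. So each pair contributes at least $0.8k/(5\ell)$ to \eqref{eq:budget}. Consequently
\[
\bar R\gtrsim\frac{kT}\ell\gtrsim\frac{kT}{1+\bar R/\sqrt{kn}},
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}~(i)]
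Let $h=\lfloor N/(6k)\rfloor\ge1$, so that $kh\gtrsim T$, and let $\ell=\lceil C_1(1+\sqrt{h\bar R/n})\rceil$. We may assume $\bar R\le c_0kh$ for a small absolute constant $c_0$, since otherwise $\bar R\gtrsim T$. Then $h\ge1/c_0$, and for small $c_0$ we have $\ell\le h/2$ and $C_1\bar R/k\le h/2$.

First run $\ell$ times through the vectors $e_1,\dots,e_{2k}$. Then run $h$ times through the cycle
\[
x_1^+,x_1^-,\dots,x_{2k}^+,x_{2k}^-,\qquad x_i^\pm=(e_i\pm e_i')/\sqrt2.
\]
This takes $2k\ell+4kh\le N$ rounds. After $\theta$ complete cycles, the partial sum just before $x_i^+$ is
\[
S=\theta P+\ell P_++\sum_{j<i}\big(e_je_j^\top+e_j'e_j'^\top\big).
\]
Let $h/2\le\theta<h$ and $i\le k/2+1$. Proposition \ref{prop:local} gives $\sum_jg_j\ge0.9k$, and hence $\sum_jg_j'\le0.1k$. By equivariance, $g_j=g_i$ and $g_j'=g_i'$ for $j\ge i$. Since all entries lie in $[0,1]$,
\[
g_i\ge\frac{0.9k-0.5k}{2k}=\frac15,\qquad g_i'\le\frac{0.1k}{1.5k}=\frac1{15}.
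\]
So this round contributes at least $1/(40\ell)$ to \eqref{eq:budget}. There are $\gtrsim kh$ such rounds. Therefore
\[
\bar R\gtrsim\frac T{1+\sqrt{T\bar R/(kn)}},
\]
and thus $\bar R\gtrsim\min\{T,(knT)^{1/3}\}$. Combine this with \eqref{eq:base}.
\end{proof}

\section{Consequences for randomized smoothing}\label{sec:cons}
Smooth approximations of $\Phi$ are a basic tool in semidefinite optimization. For $k=1$, \citet{Nes} uses $\log\tr\exp$, and \citet{dAE} propose random perturbations as a cheaper substitute. Say that a differentiable function $f$ on the real symmetric matrices is an \emph{$(\alpha,\beta)$-smoothing} of $\Phi$ if $f-\Phi$ takes values in an interval of length $\alpha$ and
\[
f(S+G)\le f(S)+\ip{\nabla f(S)}G+\tfrac\beta2\|G\|^2\quad\text{for all }S,G.
\]
The product $\alpha\beta$ is invariant under rescaling. Nesterov's function has $\alpha\beta=\log n$.

\begin{corollary}
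If $W$ is an integrable random Hermitian matrix and $\E\Phi(\cdot+W)$ is an $(\alpha,\beta)$-smoothing, then $\alpha\beta\gtrsim k^{3/2}\sqrt n$. GUE noise achieves $\alpha\beta\le16k^{3/2}\sqrt n$.
\end{corollary}

\begin{proof}
By \eqref{eq:regret}, the noise $\sigma W$ gives regret at most $\sigma\alpha+\beta T/(2\sigma)$ on dense instances. Optimize over $\sigma$ and apply Theorem \ref{thm:dense}~(i) with $T$ large. For the GUE, $\alpha\le2k\sqrt n$, and $\beta\le8\sqrt k$ by Proposition \ref{prop:hess}.
\end{proof}

Three points are not settled here. First, Theorem \ref{thm:dense}~(i) covers real symmetric noise, but the matching upper bound uses complex noise. We do not know whether the GOE attains it. Second, the two bounds of Theorem \ref{thm:one} differ by a logarithmic factor. Third, noise that depends on the data, such as the skipping rule proposed by \citet{KW}, is outside the class \eqref{eq:ftpl}.

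\section{Proof of Theorem \ref{thm:multi}}\label{sec:proof}
Fix a round $t$ and write $G_t=\tau ee^\top$ with $|e|=1$ and $0\le\tau\le1$. We use the notation of Section \ref{sec:rankone} for $Y=S_{t-1}+W$. This matrix has a density, since $\max\MM\ge n$.

Split $\Gamma_m$ into its row $\gamma_m=\Gamma_m^\top e$ and its component $\Gamma_m'$ in $e^\perp$. Let $\FF$ be generated by all the $\Gamma_m'$. Then $Y'$ is $\FF$-measurable, and the $\gamma_m$ are standard Gaussian vectors independent of $\FF$. For a symmetric matrix $Z$ with eigenvalues $\zeta_b$, define the effective dimension
\[
\rho(Z)=\sum_b\frac B{B+(\zeta_k-\zeta_b)_+}\ \ge k.
\]
Let $m_*$ be the smallest $m\in\MM$ with $m\ge C_0(\rho(Y')+L)$. It is $\FF$-measurable, and
\begin{equation}\label{eq:mstar}
m_*\le2C_0\big(\rho(Y')+L\big).
\end{equation}

\subsection{The slice containing the competing eigenvectors}
Given $\FF$, the variable $s(z)$ in \eqref{eq:schur} is a quadratic polynomial in the $\gamma_m$. With $\Gamma=\Gamma'_m$ and $\alpha=B/m$, its quadratic part in $\gamma_m$ has the matrix
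\[
K_m(z)=\alpha I-\alpha^2\,\Gamma^\top(z-Y')^{-1}\Gamma.
\]

\begin{lemma}\label{lem:slice}
There is an event $\Omega\in\FF$ of probability at least $1-1/T$ on which the following holds for $m=m_*$.

(i) $|\Gamma^\top v|\ge\frac12\sqrt m\,|v|$ for all $v$ in the span of the $v_b$ with $\mu_k\le\mu_b\le\mu_k+B$.

(ii) For almost every $z\in[\mu_k,\mu_k+B]$, the matrix $K_m(z)$ has at least $m/2$ eigenvalues in $[\alpha/2,\alpha]$.
\end{lemma}

\begin{proof}
First fix any $m\in\MM$. The matrix $Z=Y'+\alpha\Gamma\Gamma^\top$ is independent of $\Gamma$. Let $\zeta_b$ be its eigenvalues and $A=(\zeta_k-Z)_+$, so that $\rho(Z)=B\tr(B+A)^{-1}$. Consider the slice
\[
\mathcal K=\{v:\ |v|=1,\ v^\top(B+A)v\le22B\}.
\]
By the Cauchy--Schwarz inequality, its Gaussian width $w(\mathcal K)$ is at most $\sqrt{22\rho(Z)}$. Conditionally on $Z$, each of the following statements fails with probability at most $e^{-cm}$:
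\begin{itemize}
\item[(a)] $|\Gamma^\top v|\le3\sqrt m\,|v|$ on the span of the first $\min\{2m,n-1\}$ eigenvectors of $Z$;
\item[(b)] $B\tr\big(\Gamma^\top(B+A)^{-1}\Gamma\big)\le2m\rho(Z)$;
\item[(c)] $|\Gamma^\top v|\ge\frac34\sqrt m-\sqrt{22\rho(Z)}$ for all $v\in\mathcal K$.
\end{itemize}
Here (a) is the usual norm bound for a Gaussian matrix \citep{DS}, and (b) is Chernoff's bound. Statement (c) follows from the theorem of \citet{Gor}, by which $\min_{\mathcal K}|\Gamma^\top v|\ge\sqrt{m-1}-w(\mathcal K)-u$ with probability at least $1-e^{-u^2/2}$. Let $\Omega$ be the event that (a)--(c) hold for all $m\in\MM$. Since $m\ge C_0L$, it has the required probability.

Now work on $\Omega$ with $m=m_*\ge k$. By (a), the min-max principle and interlacing,
\[
\zeta_b-9B\le\mu_b\le\zeta_b\quad(b\le2m),\qquad\zeta_b\le\mu_{b-m}\quad(b>2m).
\]
So the terms of $\rho(Z)$ with $b\le2m$ sum to at most $10\rho(Y')$, and the others to at most $\rho(Y')$. Thus
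\begin{equation}\label{eq:rhoZ}
\rho(Z)\le11m/C_0.
\end{equation}

(i) Let $|v|=1$. We may assume $|\Gamma^\top v|\le\sqrt m$. We have $|(Y'-\zeta_k)v|\le9B$. Let $v_+$ be the projection of $v$ onto the first $k$ eigenvectors of $Z$. By (a),
\[
v^\top(Z-\zeta_k)_+v=v_+^\top(Y'-\zeta_k)v+\alpha(\Gamma^\top v_+)^\top\Gamma^\top v\le12B.
\]
Also $v^\top(Z-\zeta_k)v\ge v^\top(Y'-\zeta_k)v\ge-9B$. Subtracting gives $v^\top Av\le21B$, so $v\in\mathcal K$. Now apply (c) and \eqref{eq:rhoZ}.

(ii) For $z$ outside the spectra of $Z$ and $Y'$, Woodbury's identity gives
\[
\alpha K_m(z)^{-1}=I+\alpha\Gamma^\top(z-Z)^{-1}\Gamma.
\]
At most $20\rho(Z)$ eigenvalues of $Z$ exceed $\zeta_k-19B$. They contribute a matrix of at most that rank. The other eigenvalues satisfy $z-\zeta_b\ge\frac12(B+\zeta_k-\zeta_b)$. By (b), they contribute a positive semidefinite matrix of trace at most $4\rho(Z)$, which has at most $4\rho(Z)$ eigenvalues above $1$. Hence $\alpha K_m(z)^{-1}$ has at least $m-24\rho(Z)\ge m/2$ eigenvalues in $[1,2]$.
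\end{proof}

\subsection{Densities of Gaussian quadratic polynomials}
\begin{lemma}\label{lem:score}
Let $s$ be a quadratic polynomial of a standard Gaussian vector, and let $j\ge2$ be an integer. Suppose that the quadratic part of $s$ is at least $\kappa|\cdot|^2$ on a subspace of dimension $r\ge8j$, where $\kappa>0$. Then $s$ has an absolutely continuous density $p$, and for every interval $\mathcal I$
\[
\int_{\mathcal I}|p'|\lesssim\frac{\sqrt j}{\kappa\sqrt r}\big(\Prob(s\in\mathcal I)+e^{-j}\big).
\]
\end{lemma}

\begin{proof}
Condition on the component orthogonal to the subspace and complete the square. Then $s=s_0+Q(x)$ with $x=\gamma+\beta$, where $\gamma$ is standard Gaussian in $\R^r$ and $Q\ge\kappa|\cdot|^2$ is a quadratic form. The field $x/(2Q(x))$ has inner product $1$ with $\nabla s$ and divergence $(r-2)/(2Q(x))$. Gaussian integration by parts gives, for test functions $\chi$,
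\[
\E\chi'(s)=\E[\chi(s)\xi],\qquad\xi=\frac{\gamma\cdot x-r+2}{2Q(x)}.
\]
So $s$ has an absolutely continuous density, and $\int_{\mathcal I}|p'|\le\E|\xi|\mathbf 1\{s\in\mathcal I\}$.

Let $\gamma_0$ be the coordinate of $\gamma$ in the direction of $\beta$. Since $|\beta|\le|x|+|\gamma_0|$,
\[
|\xi|\le\frac{\big||\gamma|^2-r+2\big|+\gamma_0^2+|\gamma_0||x|}{2\kappa|x|^2}.
\]
Anderson's inequality gives $\E|x|^{-4j}\le\prod_{i\le2j}(r-2i)^{-1}\le(2/r)^{2j}$. Moreover $\||\gamma|^2-r\|_{2j}\lesssim\sqrt{rj}$ and $\|\gamma_0\|_{4j}\lesssim\sqrt j$. Hence $\|\xi\|_j\lesssim\sqrt j/(\kappa\sqrt r)$. Conclude by H\"older's inequality and the bound $u^{1-1/j}\le e(u+e^{-j})$ for $u\in[0,1]$.
\end{proof}

\subsection{The cost of one round}
The function $q$ is nondecreasing with values in $[0,1]$, so
\[
\delta_t=\int_0^\tau\big(q(\eps)-q(0)\big)\,d\eps\le q(\tau)-q(0)\le1.
\]
We split $q=q_1+q_2$ with the width $w=\min\{B,\mu_{k-2}-\mu_k\}$, and put
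\[
V_t(\eps)=m_*\sum_{a\le k}\frac{\nu_a}{k+1-a}\,\mathbf 1\{\lambda_a\le\mu_k+B\}.
\]
The next two estimates are made on $\Omega$.

\emph{The part $q_1$.} Let $j_*$ be the number of $\mu_b$ in $[\mu_k,\mu_k+B]$. Define
\[
\Xi=\max_{3\le j\le j_*}\ \frac{jB^2/m_*}{y_k^2+\dots+y_{k-j+1}^2},
\]
with $\Xi=0$ if $j_*<3$. By Lemma \ref{lem:slice}~(i), the vector $(y_k,\dots,y_{k-j+1})$ is conditionally Gaussian with covariance at least $B^2I/(4m_*)$. Anderson's inequality and the bound $\Prob(\chi^2_j\le uj)\le(eu)^{j/2}$ give $\Prob(\Xi>u\,|\,\FF)\le\sum_{j\ge3}(4e/u)^{j/2}$. Hence $\E[\Xi\,|\,\FF]\lesssim1$.

In Lemma \ref{lem:update}~(i), the indices with $d_a\ge B$ contribute at most $4/B$. If $d_a<B$, then $w=\mu_{k-2}-\mu_k$. In that case $[\mu_k,\mu_k+d_a]$ contains at least $\max\{3,k+1-a\}$ of the $\mu_b$. By the Cauchy--Schwarz inequality and $\sum_a\nu_a=1$,
\begin{equation}\label{eq:q1}
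q_1'\le\frac4B+\frac4B\sum_{a\le k:\ d_a<B}\nu_a\sqrt{\frac{\Xi\,m_*}{k+1-a}}\le\frac4B\Big(1+\sqrt{\Xi V_t}\Big).
\end{equation}

\emph{The part $q_2$.} By Lemma \ref{lem:slice}~(ii), Lemma \ref{lem:score} applies to $s(z)$ conditionally on $\FF$, with $\kappa=B/(2m_*)$, $r=m_*/2$ and $j=\lceil2L\rceil$. In particular, the densities $p_z$ are uniformly bounded. Using Lemma \ref{lem:update}~(ii) twice, we get
\[
\E[q_2(\tau)-q_2(0)\,|\,\FF]=\int\varphi_2(z)\int_0^\tau p_z'(\eps)\,d\eps\,dz
\lesssim\frac{\sqrt{Lm_*}}B\Big(\E\Big[\int_0^\tau q_2\,d\eps\,\Big|\,\FF\Big]+Be^{-2L}\Big).
\]
Only $a\in\{k-1,k\}$ with $\lambda_a\le\mu_k+B$ contribute to $q_2$. Thus $\sqrt{m_*}\,q_2\le\sqrt{m_*q_2}\le\sqrt{2V_t}$. Also $\sqrt{Lm_*}\,e^{-2L}\lesssim1/T$.

Combine this with \eqref{eq:q1}, use $\delta_t\le1$ off $\Omega$, and apply the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{eq:round}
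\E\delta_t\lesssim\frac1T+\frac1B+\frac{\sqrt L}B\Big(\E\int_0^\tau V_t\,d\eps\Big)^{1/2}.
\end{equation}

\subsection{Summing over the rounds}
Concatenate the segments $S_{t-1}+W+\eps ee^\top$ of all rounds. This gives a path from $W$ to $S_T+W$ of duration at most $T$. Unmarked integrals below are taken along this path, and $V$ denotes $V_t$ on the $t$th segment. For $a\le k$ put
\[
\rho_a=a+\sum_{b>a}\frac B{B+\lambda_a-\lambda_b}.
\]
If $\lambda_a\le\mu_k+B$, then $\lambda_a-\lambda_b\le B+\mu_k-\mu_b$ by interlacing, so $\rho(Y')\le2\rho_a$. By \eqref{eq:mstar},
\begin{equation}\label{eq:V}
V\lesssim L+\sum_{a\le k}\frac{\nu_a\rho_a}{k+1-a}.
\end{equation}
We bound $\int\nu_a\rho_a$ with a potential of log-determinant type,
\[
\Theta_a=a\lambda_a+B\sum_{b>a}\log\Big(1+\frac{\lambda_a-\lambda_b}B\Big).
\]
By \eqref{eq:deriv}, $\Theta_a'\ge\nu_a\rho_a-1$. Since $W\preceq0$, we have $a\lambda_a(S_T+W)\le\tr S_T\le T$. Since $a\le n/2$, we have $-a\lambda_a(W)\le\tr(-W)$. All eigenvalue differences at the end of the path are at most $T+\tr(-W)$. Therefore
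\[
\int\nu_a\rho_a\le2T+\tr(-W)+nB\log\Big(1+\frac{T+\tr(-W)}B\Big).
\]
Now $\E\tr(-W)=nB|\MM|$ and $B\ge1$, so Jensen's inequality gives $\E\int\nu_a\rho_a\lesssim T+nBL$. By \eqref{eq:V}, $\E\int V\lesssim L(T+nBL)$. Summing \eqref{eq:round} over $t$ with the Cauchy--Schwarz inequality, we obtain
\[
\sum_{t=1}^T\E\delta_t\lesssim1+\frac TB+\frac{\sqrt{LT}}B\sqrt{L(T+nBL)}\lesssim1+L\frac TB+L^{3/2}\sqrt{\frac{nT}B}.
\]
It remains to bound the first terms of \eqref{eq:regret}. We have $f(0)\le0$ because $W\preceq0$. By Jensen's inequality, $f(S_T)\ge\Phi(S_T+\E W)=\Phi(S_T)-kB|\MM|$. This proves Theorem \ref{thm:multi}.\hfill$\square$

\begin{thebibliography}{99}\small
\bibitem[Abernethy et al.(2014)]{ALST} Abernethy, J., Lee, C., Sinha, A. and Tewari, A. (2014). Online linear optimization via smoothing. \emph{COLT}.
\bibitem[Abernethy et al.(2015)]{ALT} Abernethy, J., Lee, C. and Tewari, A. (2015). Spectral smoothing via random matrix perturbations. arXiv:1507.03032.
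\bibitem[Allen-Zhu and Li(2017)]{AL} Allen-Zhu, Z. and Li, Y. (2017). Follow the compressed leader: faster online learning of eigenvectors and faster MMWU. \emph{ICML}.
\bibitem[Anderson(1955)]{And} Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 170--176.
\bibitem[Baryshnikov(2001)]{Bar} Baryshnikov, Y. (2001). GUEs and queues. \emph{Probab. Theory Related Fields} 119, 256--274.
\bibitem[Benaych-Georges and Houdr\'e(2015)]{BH} Benaych-Georges, F. and Houdr\'e, C. (2015). GUE minors, maximal Brownian functionals and longest increasing subsequences. \emph{Markov Process. Related Fields} 21. arXiv:1312.3301.
\bibitem[Carmon et al.(2019)]{CDST} Carmon, Y., Duchi, J., Sidford, A. and Tian, K. (2019). A rank-1 sketch for matrix multiplicative weights. \emph{COLT}.
\bibitem[d'Aspremont and El Karoui(2014)]{dAE} d'Aspremont, A. and El Karoui, N. (2014). A stochastic smoothing algorithm for semidefinite programming. \emph{SIAM J. Optim.} 24, 1138--1177.
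\bibitem[Davidson and Szarek(2001)]{DS} Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces} I. North-Holland.
\bibitem[Dwork et al.(2014)]{DTTZ} Dwork, C., Talwar, K., Thakurta, A. and Zhang, L. (2014). Analyze Gauss: optimal bounds for privacy-preserving principal component analysis. \emph{STOC}.
\bibitem[Garber et al.(2015)]{GHM} Garber, D., Hazan, E. and Ma, T. (2015). Online learning of eigenvectors. \emph{ICML}.
\bibitem[Gordon(1988)]{Gor} Gordon, Y. (1988). On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. \emph{Lecture Notes in Math.} 1317, 84--106.
\bibitem[Hazan et al.(2010)]{HKW} Hazan, E., Kale, S. and Warmuth, M. K. (2010). On-line variance minimization in $O(n^2)$ per trial? \emph{COLT}, 314--315.
\bibitem[Kalai and Vempala(2005)]{KV} Kalai, A. and Vempala, S. (2005). Efficient algorithms for online decision problems. \emph{J. Comput. System Sci.} 71, 291--307.
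\bibitem[Kot{\l}owski and Warmuth(2015)]{KW} Kot{\l}owski, W. and Warmuth, M. K. (2015). PCA with Gaussian perturbations. arXiv:1506.04855.
\bibitem[Meckes(2019)]{Mec} Meckes, E. S. (2019). \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press.
\bibitem[Nesterov(2007)]{Nes} Nesterov, Y. (2007). Smoothing technique and its applications in semidefinite optimization. \emph{Math. Program.} 110, 245--259.
\bibitem[Nie et al.(2013)]{NKW} Nie, J., Kot{\l}owski, W. and Warmuth, M. K. (2013). Online PCA with optimal regrets. \emph{ALT}, 98--112.
\bibitem[Rohde(2011)]{Rohde} Rohde, A. (2011). Accuracy of empirical projections of high-dimensional Gaussian matrices. arXiv preprint.
\bibitem[Szarek(1982)]{Sza} Szarek, S. J. (1982). Nets of Grassmann manifold and orthogonal group. In \emph{Proceedings of Research Workshop on Banach Space Theory}, University of Iowa, 169--185.
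\bibitem[Topkis(1978)]{Top} Topkis, D. M. (1978). Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26, 305--321.
\bibitem[Warmuth and Kuzmin(2008)]{WK} Warmuth, M. K. and Kuzmin, D. (2008). Randomized online PCA algorithms with regret bounds that are logarithmic in the dimension. \emph{J. Mach. Learn. Res.} 9, 2287--2320.
\end{thebibliography}

\end{document}
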